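\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\U}{\Upsilon}
\newcommand{\tU}{\tilde\Upsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}

\title{A unitary effective theory for non-maximal quantum chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective theory of non-maximal chaos gives out-of-time-ordered correlators (OTOCs) as a series in $e^{\lam t}/N$, built from multi-scramblon vertices. The exponentiation of this series has rested on the assumption that the vertices are moments of a distribution. We show that this follows from unitarity, and we find exactly which vertices are allowed. For any Lyapunov exponent below the chaos bound, the theory is unitary order by order in $1/N$ if and only if its vertices obey two families of Hankel inequalities. In that case all $n$-point functions, in all orderings, can be resummed into a state that is exactly positive and obeys the KMS condition. We also obtain a sharp lower bound on the $1/N^2$ term of the OTOC, whose saturation fixes all higher orders, and show that the series diverges whenever $\lam$ exceeds half the chaos bound.
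\end{abstract}

\section{Introduction}

In a chaotic system with $N$ degrees of freedom, a simple operator $W(t)$ gradually ceases to commute with an earlier operator $V(0)$. The standard measure of this scrambling is the OTOC
\begin{equation}
F_4=\vev{W(t_1)V(t_3)W(t_2)V(t_4)} .
\end{equation}
At large $N$ it departs from its factorized value by a term of order $e^{\lam t}/N$, with $\lam\le 2\pi/\beta$ \cite{MSS}. We set $\beta=2\pi$, so that non-maximal chaos means $0<\lam<1$.

Gao and Liu \cite{GL} built an effective field theory (EFT) for this regime, extending the theory of maximal chaos of \cite{BLL}. It reproduces the leading term postulated in \cite{KS,GK}. Keeping all terms of order $e^{m\lam t}/N^m$, it gives
\begin{equation}\label{series}
F_4\simeq\sum_{m\ge0}\frac{(-X)^m}{m!}\,v_m(t_{12})\,\tilde v_m(t_{34}),\qquad
X=g\,e^{\lam(t_1+t_2-t_3-t_4+i\pi)/2} .
\end{equation}
Here $g\propto1/N$, and $v_m,\tilde v_m$ couple a pair of $W$'s or $V$'s to $m$ quanta of the growing mode, called scramblons. \emph{Assuming} that $v_m(t)=\int_0^\infty dy\,y^mh(t,y)$, and similarly for $\tilde v_m$, they obtained
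\begin{equation}\label{eik}
F_4=\int_0^\infty dy\,d\tilde y\;e^{-Xy\tilde y}\,h(t_{12},y)\,\tilde h(t_{34},\tilde y) .
\end{equation}
They pointed out that the assumption is nontrivial, since the symmetries of the EFT do not relate vertices with different $m$.

Formula \eqref{eik} has the form of eikonal scattering near a horizon \cite{SS}. It was conjectured for general large $N$ systems in \cite{SYY} and derived for SYK-like models by Gu, Kitaev and Zhang \cite{GKZ}, who obtained the positivity of $h$ from a size operator constructed in those models. See also \cite{CHMS} for the large $q$ SYK model. Outside such models positivity remains an assumption, as Guo and Swingle recently noted \cite{GS}. They obtained its lowest consequence, a non-negative variance, for growth at $\lam=1$.

There is also the question of whether the resummed correlators belong to any quantum theory. For $\lam=1$, Penington and Tabor \cite{PT} constructed the Hilbert space and operator algebra behind all the $n$-point functions. Their construction conjugates operators by the unitary eikonal $S$-matrix. For $\lam<1$ the amplitude has modulus less than one, so it does not apply.

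In this paper we settle both questions for $0<\lam<1$:
\begin{enumerate}
\item Unitarity, imposed only order by order in $1/N$, forces the vertices to be moments of a positive operator. The assumption behind \eqref{eik} can thus be dropped, and no microscopic model is needed.
\item There are no other constraints. Any such vertices give a positive KMS state on all products of $W$'s and $V$'s.
\item The allowed vertices obey sharp inequalities. These relate the orders of \eqref{series} to each other and to the two-point function, and they exclude some theories for which \eqref{eik} holds with a positive weight.
\end{enumerate}
The Hilbert space in item 2 is a deformed Fock space of the kind studied in \cite{BS,BLW}. The link between crossing symmetry and the KMS condition on such spaces is due to Correa da Silva and Lechner \cite{CL}. We prove directly the properties that we need.

Section \ref{sec:structure} defines the theory and states the main result. Sections \ref{sec:nec} and \ref{sec:suf} prove its two directions. Section \ref{sec:pred} derives the inequalities, and Section \ref{sec:comp} compares them with known examples. Section \ref{sec:concl} gives a discussion. Two appendices treat fermions and prove a growth estimate.

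\section{The structure of the theory}\label{sec:structure}

\subsection{General setup}

We measure the times of the $W$'s from a late time $t_*$, and take $N,t_*\to\infty$ with $g\propto e^{\lam t_*}/N$ fixed. The operators are Hermitian, with vanishing one-point functions. They are bosonic in the main text; Appendix \ref{app:ferm} covers fermions. We define
\begin{equation}
\zeta=e^{i\pi\lam/2},\qquad s=+1\ \text{for }W,\qquad s=-1\ \text{for }V .
\end{equation}
Formulas containing $s$ apply to both operators, with tildes understood for $V$.

Let $W(f)=\int dt\,f(t)W(t)$, with $f$ in the span $\mathcal D$ of the Gaussians $e^{-a(t-b)^2}$, $a>0$, $b\in\mathbb C$. Time evolution acts by $\sigma_zf(t)=f(t-z)$ for any complex $z$. We have $W(f)^\dagger=W(f^*)$ and $(\sigma_zf)^*=\sigma_{\bar z}f^*$.

The vertex $v_0$ is the two-point function. We write
\begin{equation}
v_m(t)=\int d\om\,N_m(\om)\,e^{-i\om(t+i\pi)} ,
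\end{equation}
with $N_m$ locally integrable and growing at most exponentially. Hermiticity makes $N_m$ real. The KMS property $v_m(t)=v_m(-t-2\pi i)$ makes it even. The smeared vertices include the exponential factors of $X^m$:
\begin{align}
\U_m(f,f')&=\int dt_1dt_2\,f(t_1)f'(t_2)\,e^{sm\lam(t_1+t_2)/2}\,v_m(t_{12})\nonumber\\
&=\int d\om\,N_m(\om)\,e^{\pi\om}\hat f\big(-\om-\tfrac{ism\lam}2\big)\hat f'\big(\om-\tfrac{ism\lam}2\big),\label{smear}
\end{align}
where $\hat f(\om)=\int dt\,e^{i\om t}f(t)$ and the second line serves as the definition. These bilinear forms have the following properties:
\begin{enumerate}
\item[(a)] $\overline{\U_m(f,f')}=\U_m(f'^*,f^*)$.
\item[(b)] $\U_m(\sigma_zf,\sigma_zf')=e^{sm\lam z}\U_m(f,f')$, and $\U_m(f,\sigma_zf')$ is entire in $z$.
\item[(c)] $\U_m(f',\sigma_{2\pi i}f)=e^{i\pi sm\lam}\U_m(f,f')$.
\item[(d)] $\U_1\ne0$, and $e^{-s\lam T/2}\U_1(f,\sigma_Tf')\to0$ as $T\to\pm\infty$.
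\end{enumerate}
The first three follow by substitution in \eqref{smear}. In (d), $\U_1\neq0$ is the assumption that the operator couples to the scramblon, and the limit is the Riemann--Lebesgue lemma.

The main theorem uses only (a)--(d). So $\mathcal D$ may carry further labels, for species or positions. In particular, a propagator $e^{\lam t-\kappa x}$ is included, since its spatial factor can be absorbed into the vertices.

\subsection{General correlation functions}

At large $N$ the operators in a correlator pair up. In the EFT each pair emits effective fields, which the quadratic action contracts two at a time. A contraction grows only when it joins a $W$ pair and a $V$ pair that are out of time order. For an arbitrary product of smeared operators, which we call a word, this gives the following rules.
\begin{enumerate}
\item Sum over all ways to join the operators in pairs, $W$ with $W$ and $V$ with $V$. Draw each pair as a chord $c$, and give it a variable $y_c$.
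\item If chords $c$ and $d$ cross, and $c$ starts to the left of $d$, multiply by
\begin{equation}\label{q}
q(c,d)=\begin{cases}
\exp(-g\zeta\,y_cy_d),& c\text{ of type }W,\ d\text{ of type }V,\\
\exp(-g\bar\zeta\,y_cy_d),& c\text{ of type }V,\ d\text{ of type }W,\\
1,& c,d\text{ of the same type.}
\end{cases}
\end{equation}
\item Expand in $g$. For a chord with left end $f$ and right end $f'$, replace $y_c^m$ by $\U_m(f,f')$ or $\tU_m(f,f')$, according to its type.
\end{enumerate}
These are the scramblon Feynman rules of \cite{GKZ}, applied to each pairing. We take them as the definition of the effective theory. For the word $WVWV$ they give \eqref{series}, and for time-ordered words they give no $g$ dependence. They are unchanged by the sign flip
\begin{equation}\label{flip}
(\U_m,\tU_m)\to\big((-1)^m\U_m,(-1)^m\tU_m\big).
\end{equation}

\subsection{The main result}

Let $A$ be a finite sum of words, with coefficients that are Laurent polynomials in $g$. We call the theory \emph{perturbatively unitary} if, for every such $A$, the series $\vev{A^\dagger A}$ either vanishes or has a positive leading coefficient. This must hold if the series are the small $g$ expansions of the correlators of a quantum system.

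\begin{theorem}
Let $0<\lam<1$, and let the vertices obey (a)--(d). The following are equivalent.
\begin{enumerate}
\item[(i)] The theory is perturbatively unitary.
\item[(ii)] Possibly after the flip \eqref{flip}, for all finite lists $f_0,f_1,\dots$ in $\mathcal D$,
\begin{equation}\label{hankel}
\sum_{j,k}\U_{j+k+r}(f_j^*,f_k)\ge0,\qquad \sum_{j,k}\tU_{j+k+r}(f_j^*,f_k)\ge0,\qquad r=0,1 .
\end{equation}
\item[(iii)] For every $g>0$ there is a linear functional $\vev{\cdot}_g$ on words, with $\vev1_g=1$ and $\vev{A^\dagger A}_g\ge0$, which is invariant under time translations and obeys the KMS condition. The rules above give its asymptotic expansion as $g\to0$.
\end{enumerate}
In this case $\U_m(f^*,f')=\vev{f,Y^mf'}$ for a self-adjoint operator $Y\ge0$, and similarly for $\tU_m$. A functional as in (iii) is obtained by integrating the weights \eqref{q} against the spectral measures of $Y$ and $\tilde Y$.
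\end{theorem}

Clearly (iii) implies (i). We now prove the other two steps.

\section{Constraints from unitarity}\label{sec:nec}

To obtain \eqref{hankel} we need operators that act on a $W$ chord as multiplication by $y$. We build them from commutators with $V$.

\subsection{Nested commutators}

Write $C_aO=[V(a),O]$, and consider
\begin{equation}
A=C_{a_1}\cdots C_{a_k}W(f),\qquad B=C_{b_1}\cdots C_{b_l}W(f') .
\end{equation}
Then $\vev{A^\dagger B}$ vanishes for odd $k+l$. For $k+l=2m$ we claim that
\begin{equation}\label{nested}
\vev{A^\dagger B}=g^m\,\U_m(f^*,f')\sum_{\text{pairings}}\ \prod_{\text{pairs}}\kappa\;+\;O(g^{m+1}).
\end{equation}
The sum runs over pairings of the $2m$ labels $a_i,b_j$, with
\begin{align}
\kappa(b_i,b_j)&=\zeta\big[\tU_1(b_i,b_j)+\tU_1(b_j,b_i)\big],\label{kbb}\\
\kappa(a_i,a_j)&=\bar\zeta\,\overline{\big[\tU_1(a_i,a_j)+\tU_1(a_j,a_i)\big]},\\
\kappa(a_i,b_j)&=2\cos(\pi\lam/2)\,\tU_1(a_i^*,b_j).
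\end{align}

To see this, expand the commutators, so that each $V$ is placed to the left or to the right of its own $W$. There is a single $W$ chord, with variable $y$. Fix a pairing of the $V$'s. Crossings among $V$ chords have weight one, so the sum over placements factorizes into one factor for each $V$ chord.

For a chord joining $b_i$ and $b_j$ with $i<j$, the four placements are
\begin{equation}
V_iV_jW-V_iWV_j-V_jWV_i+WV_jV_i .
\end{equation}
Only the middle two cross the $W$ chord, which starts further left. The terms of order $g^0$ cancel, leaving $gy\,\kappa(b_i,b_j)+O(g^2)$. A chord inside $A^\dagger$ gives the complex conjugate expression.

For a chord joining $a_i$ and $b_j$, the placements are those of
\begin{equation}
(WV_i^\dagger-V_i^\dagger W)(V_jW-WV_j).
\end{equation}
Two of them cross the $W$ chord, one in each orientation, and both have a minus sign. The sum is $gy(\zeta+\bar\zeta)\tU_1(a_i^*,b_j)+O(g^2)$. Multiplying the $m$ factors and replacing $y^m$ by $\U_m(f^*,f')$ proves \eqref{nested}.

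\subsection{The Hankel inequalities}

Assume (i). Taking $k=l=1$ in \eqref{nested} gives
\begin{equation}
\cos(\pi\lam/2)\,\U_1(f^*,f)\,\tU_1(a^*,a)\ge0\qquad\text{for all }f,a .
\end{equation}
The cosine is positive, and both Hermitian forms are nonzero. Hence they are semidefinite with the same sign. After the flip \eqref{flip}, if needed, both are non-negative.

Choose $a=a^*$ with $\tU_1(a,a)=1$. This is possible because a non-negative form that vanished on all real test functions would vanish identically. Define
\begin{equation}
a_p=e^{\lam pT/2}\sigma_{pT}\,a,\qquad p=0,1,\dots,n .
\end{equation}
By (b) and (d), $\tU_1(a_p,a_{p'})\to\delta_{pp'}$ as $T\to\infty$. Now set
\begin{equation}
L=\frac1{2g\zeta n}\sum_{p=1}^nC_{a_p}^2,\qquad A_0=\sum_kL^kW(f_k),\qquad A_1=C_{a_0}A_0 .
\end{equation}
By \eqref{nested}, the series $\vev{A_r^\dagger A_r}$ has no terms below order $g^r$. Its coefficient at order $g^r$ is therefore non-negative, for all $n$ and $T$. We take the limit of this coefficient as $T\to\infty$ and then $n\to\infty$.

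The term of $\vev{A_0^\dagger A_0}$ containing $f_j^*$ and $f_k$ is an average over $j+k$ indices $p$. After $T\to\infty$, only commutators with equal indices can be paired. If all the indices are distinct, each $C_{a_p}^2$ is paired with itself. This gives $(2\bar\zeta)^j(2\zeta)^k$, which cancels the normalization of $L$ and leaves $\U_{j+k}(f_j^*,f_k)$. Choices with a repeated index form a fraction $O(1/n)$ of the total, and each contributes an amount bounded independently of $n$. The limit is thus $\sum_{j,k}\U_{j+k}(f_j^*,f_k)$.

For $A_1$, the two commutators with index $0$ must also be paired with each other. The limit is $2\cos(\pi\lam/2)\sum_{j,k}\U_{j+k+1}(f_j^*,f_k)$.

This proves \eqref{hankel} for $W$. Exchanging $W$ and $V$, which replaces $\lam$ by $-\lam$ and $\zeta$ by $\bar\zeta$, proves it for $V$. Hence (i) implies (ii).

Physically, $L$ averages many independent weak perturbations. Their fluctuations cancel, and what remains is a classical shock that measures $y$.

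\section{Exponentiation of all correlation functions}\label{sec:suf}

Now assume (ii). Everything in this section except the large $g$ limit also holds at $\lam=1$. The moment problem may have many solutions, and we need one that is compatible with the KMS condition.

\subsection{The size operator}

On polynomials in $y$ with coefficients in $\mathcal D$, define
\begin{equation}
\vev{y^jf,\,y^kf'}=\U_{j+k}(f^*,f') .
\end{equation}
By \eqref{hankel} with $r=0$, this form is non-negative. Dividing out null vectors and completing gives a Hilbert space $\mathcal H$.

Multiplication by $y$ is symmetric, so by the Cauchy--Schwarz inequality it preserves null vectors. It defines an operator $Y_0$, which is non-negative by \eqref{hankel} with $r=1$. Let $Y\ge0$ be its Friedrichs extension, the self-adjoint operator associated with the closure of the form $\vev{\cdot,Y_0\,\cdot}$ \cite[Theorem X.23]{RS}. Then $\vev{f,Y^mf'}=\U_m(f^*,f')$.

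Define a linear map $U_t$, for real $t$, and an antilinear map $J$ by
\begin{equation}
U_t(y^kf)=e^{-sk\lam t}\,y^k\sigma_tf,\qquad J(y^kf)=y^k\sigma_{i\pi}f^* .
\end{equation}
By (b), $U_t=e^{iKt}$ is a strongly continuous unitary group. We have $J^2=1$, and $J$ is antiunitary because (b) and (c) give
\begin{equation}
\U_m(\sigma_{-i\pi}f,\sigma_{i\pi}f'^*)=e^{-i\pi sm\lam}\,\U_m(f,\sigma_{2\pi i}f'^*)=\U_m(f'^*,f).
\end{equation}
Both maps preserve the domain of $Y_0$, with $U_t^{-1}Y_0U_t=e^{s\lam t}Y_0$ and $JY_0J=Y_0$. The Friedrichs extension depends only on the quadratic form, so it inherits these relations:
\begin{equation}\label{cov}
U_t^{-1}YU_t=e^{s\lam t}Y,\qquad JYJ=Y .
\end{equation}
This is the reason for choosing it.

Finally, $z\mapsto\sigma_zf$ is an entire function with values in $\mathcal H$. Indeed, its norm squared $\U_0(f^*,\sigma_{z-\bar z}f)$ is locally bounded, and its inner products with the dense set of polynomials are entire.

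\subsection{The resummed correlators}

Let $E$ be the spectral measure of $Y$, and let $\mu_{f,f'}(dy)=\vev{f^*,E(dy)f'}$. Construct $\tilde{\mathcal H}$, $\tilde Y$ and $\tilde\mu$ in the same way for $V$. We define
\begin{equation}\label{exact}
\vev{O_1\cdots O_n}_g=\sum_{\text{pairings}}\int\prod_c\mu_c(dy_c)\prod_{\text{crossings}}q(c,d),
\end{equation}
where $\mu_c$ is $\mu_{f,f'}$ or $\tilde\mu_{f,f'}$ for a chord with ends $f,f'$.

Since ${\rm Re}\,\zeta\ge0$, we have $|q|\le1$ and the integrals converge. All absolute moments of $\mu_c$ are finite, because
\begin{equation}
\int y^m\,d|\mu_{f,f'}|\le\|Y^{m/2}f^*\|\,\|Y^{m/2}f'\| .
\end{equation}
For ${\rm Re}\,w\ge0$, the Taylor remainder of $e^{-w}$ after $M$ terms is at most $|w|^M/M!$. Hence the asymptotic expansion of \eqref{exact} is the series of Section \ref{sec:structure}.

By \eqref{cov}, a common time translation rescales the $W$ and $V$ variables by $e^{\lam t}$ and $e^{-\lam t}$. This leaves every $q$ unchanged, so \eqref{exact} is translation invariant.

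\subsection{The KMS condition}

For ${\rm Re}\,w\ge0$ define $G_w(f,f')=\vev{f^*,e^{-wY}f'}$. The first relation in \eqref{cov} gives, for real $z$,
\begin{equation}\label{Gcov}
G_w(\sigma_zf,\sigma_zf')=G_{we^{s\lam z}}(f,f') .
\end{equation}
The left side is entire in $z$. The function $G_w$ is analytic for ${\rm Re}\,w>0$ and continuous up to the boundary. So \eqref{Gcov} extends to all $z$ with $|\arg w+s\lam\,{\rm Im}\,z|\le\pi/2$. The second relation in \eqref{cov} gives
\begin{equation}
G_w(f,f')=\vev{Jf',e^{-wY}Jf^*}=G_w(\sigma_{-i\pi}f',\sigma_{i\pi}f).
\end{equation}
Take $w=\rho\zeta^s$ with $\rho\ge0$, and apply \eqref{Gcov} with $z=-i\pi$. This rotates $\arg w$ from $s\pi\lam/2$ to $-s\pi\lam/2$, which is allowed because $\lam\le1$. We obtain
\begin{equation}\label{Gkms}
G_{\rho\zeta^s}(f,f')=G_{\rho\zeta^{-s}}(f',\sigma_{2\pi i}f).
\end{equation}

Now fix a pairing in \eqref{exact}. Move $O_1$ to the right end of the word and apply $\sigma_{2\pi i}$ to it. The set of crossing pairs does not change. The chord of $O_1$ started first in each of its crossings, and now starts second. All other crossings keep their orientation.

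Hold the other variables fixed, and let $\rho=g\sum_dy_d$, summed over the chords of the opposite type that cross this chord. The integral over its variable is the left side of \eqref{Gkms} before the move and the right side after it. Therefore
\begin{equation}
\vev{O_1O_2\cdots O_n}_g=\vev{O_2\cdots O_n\,\sigma_{2\pi i}(O_1)}_g .
\end{equation}
Repeating the move gives the KMS condition for arbitrary words.

\subsection{Positivity}

Let $\mathfrak h=\mathcal H\oplus\tilde{\mathcal H}$. The measures $E,\tilde E$ combine into a spectral measure on two copies of the half-line, whose points $x$ record a type and a value of $y$. The weight \eqref{q} is a function $q(x,x')$ with
\begin{equation}\label{qprop}
q(x',x)=\overline{q(x,x')},\qquad|q|\le1 .
\end{equation}

To a word $A$ we assign vectors $\Psi_k(A)\in\mathfrak h^{\otimes k}$ as follows.
\begin{enumerate}
\item Leave $k$ operators $i_1<\dots<i_k$ open, and join the others by closed chords. Regard each open operator as the right end of a chord that starts to the left of the whole word.
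\item Multiply the weights of all crossings that involve a closed chord, and integrate over the variables of the closed chords. The result is a bounded function of the open variables $x_1,\dots,x_k$.
\item Apply this function to $f_{i_1}\otimes\cdots\otimes f_{i_k}$ by the spectral calculus, and sum over the choices in step 1.
\end{enumerate}
We extend $\Psi_k$ linearly to sums of words.

In a pairing of $A^\dagger B$, some number $k$ of chords run from $A^\dagger$ to $B$. The chords closed within $B$ produce $\Psi_k(B)$. Taking the adjoint reverses the orientation of each crossing, and $\mu_{f'^*,f^*}=\overline{\mu_{f,f'}}$. So by \eqref{qprop}, the chords closed within $A^\dagger$ produce the bra of $\Psi_k(A)$.

It remains to include the crossings among the $k$ connecting chords. Label these chords by $r=1,\dots,k$, which overcounts by $k!$. Let chord $r$ end on the $\alpha(r)$-th open operator of $A$ and the $\alpha'(r)$-th open operator of $B$, with $\alpha,\alpha'\in S_k$. Let $R_\alpha$ be the unitary that moves tensor factor $\alpha(r)$ to position $r$. Then
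\begin{equation}\label{gram}
\vev{A^\dagger B}_g=\sum_k\frac1{k!}\sum_{\alpha,\alpha'\in S_k}\big\langle R_\alpha\Psi_k(A),\,Q_{\alpha\alpha'}\,R_{\alpha'}\Psi_k(B)\big\rangle ,
\end{equation}
where $Q_{\alpha\alpha'}(x_1,\dots,x_k)$ is the product of the weights of these crossings.

For $r<r'$ let $e(\alpha)={\rm sgn}(\alpha(r')-\alpha(r))$. The two chords cross exactly when $e(\alpha)\ne e(\alpha')$. If $e(\alpha)=+$, chord $r'$ starts first in $A^\dagger B$. Ordering the indices as $(+,-)$, we thus have
\begin{equation}
Q_{\alpha\alpha'}=\prod_{r<r'}\begin{pmatrix}1&q(x_{r'},x_r)\\ q(x_r,x_{r'})&1\end{pmatrix}_{e(\alpha),\,e(\alpha')} .
\end{equation}
By \eqref{qprop} each $2\times2$ matrix is non-negative. Each factor is then a non-negative matrix in $\alpha,\alpha'$, and so is their entrywise product, by the Schur product theorem. This holds at every $(x_1,\dots,x_k)$, so \eqref{gram} gives $\vev{A^\dagger A}_g\ge0$. The proof of the theorem is complete.

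\subsection{The OTOC and the late time limit}\label{sec:otoc}

The GNS construction turns \eqref{exact} into a Hilbert space on which $W$ and $V$ act. For the word $WVWV$, \eqref{exact} is the smeared form of \eqref{eik}.

For a single field with integrable $N_m$, the smearing can be removed. Put $\phi(\om)=e^{\pi\om/2}\hat f(\om)$, so that \eqref{smear} becomes
\begin{equation}\label{phi}
\U_m(f^*,f')=\int d\om\,N_m(\om)\,\overline{\phi\big(\om-\tfrac{ism\lam}2\big)}\,\phi'\big(\om-\tfrac{ism\lam}2\big).
\end{equation}
Let $f_n$ correspond to $\phi_n=e^{-\om^2/n}$. By dominated convergence, $Y^kf_n$ converges for every $k$. The limit $\psi$ of $f_n$ represents $W(i\pi/2)$. Its spectral measure for $K$ is $N_0(\om)d\om$, and
\begin{equation}
u_m\equiv v_m(-i\pi)=\int d\om\,N_m(\om)=\vev{\psi,Y^m\psi}.
\end{equation}
Shift the $W$'s by $t-i\pi/2$ using \eqref{Gcov}. The four operators are then equally spaced on the thermal circle, and
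\begin{equation}\label{reg}
F_4=\int\vev{\psi,E(dy)\psi}\,\vev{\tilde\psi,\tilde E(d\tilde y)\tilde\psi}\,e^{-Xy\tilde y}\simeq\sum_m\frac{(-X)^m}{m!}u_m\tilde u_m,
\end{equation}
with $X=ge^{\lam t}$. Both measures are positive. For $\lam<1$, this proves the positivity that was assumed in \cite{GS}.

As $g\to0$, the $W$'s and $V$'s commute. If $Y$ and $\tilde Y$ have no kernel, every pairing with a $W$--$V$ crossing drops out as $g\to\infty$, by dominated convergence. The two sets of operators then become freely independent. This extends to $\lam<1$ the interpolation between tensor and free products found in \cite{PT}.

\section{General structure of the vertices}\label{sec:pred}

We now take single fields $W$ and $V$, with the sign \eqref{flip} fixed as in the theorem.

\subsection{A criterion in frequency space}

Suppose that $N_m$ is analytic and exponentially bounded on a neighborhood of the strip $|{\rm Im}\,\om|\le m\lam/2$. Then \eqref{hankel} holds if and only if, for every real $\om$, the matrices
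\begin{equation}\label{M}
M^{(r)}_{jk}(\om)=N_{j+k+r}\big(\om+i(j-k)\lam/2\big),\qquad r=0,1,
\end{equation}
are non-negative, and likewise for $\tilde N_m$.

To see this for $W$, insert \eqref{phi} into \eqref{hankel}, and shift $\om\to\om+i(j-k)\lam/2$ in the $(j,k)$ term. The sum becomes
\begin{equation}
\int d\om\sum_{j,k}\overline{\chi_j(\om)}\,M^{(r)}_{jk}(\om)\,\chi_k(\om),\qquad\chi_k(\om)=\phi_k\big(\om-i(2k+r)\lam/2\big).
\end{equation}
Non-negativity of $M^{(r)}$ is clearly sufficient. It is also necessary, since the $\chi_k$ can be arbitrary multiples of a narrow Gaussian centered at any point. For $V$ the shifts are reversed, which transposes the matrices. The condition $M^{(1)}_{00}=N_1\ge0$ was found in \cite{GKZ}.

\subsection{A bound at second order}

The first $2\times2$ minor of $M^{(0)}$ gives
\begin{equation}\label{bound}
N_2(\om)\,N_0(\om)\ge\big|N_1(\om+i\lam/2)\big|^2 .
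\end{equation}
Integrating over $\om$ bounds $u_2$ from below. Thus the two-point functions and the $1/N$ term of the OTOC give a lower bound on the $1/N^2$ term in \eqref{reg}.

Suppose that $N_0>0$ and that \eqref{bound} is saturated for all $\om$. Put $R(\om)=N_1(\om-i\lam/2)/N_0(\om)$. The vector $(-R,1,0,0,\dots)$ has zero expectation value in the non-negative matrix $M^{(0)}$, so $M^{(0)}$ annihilates it. This reads
\begin{equation}\label{rigid}
N_{j+1}\big(\om+i(j-1)\lam/2\big)=R(\om)\,N_j\big(\om+ij\lam/2\big),\qquad j\ge0 .
\end{equation}
By analyticity, \eqref{rigid} determines $N_{j+1}$ from $N_j$. So saturation at second order fixes all the vertices in terms of $N_0$ and $N_1$.

\subsection{Growth at high orders}

Here we assume only that the $N_m$ are integrable. If the theory is unitary and $\int d\om\,N_0(\om)e^{\tau|\om|}<\infty$ for some $\tau>0$, then there is a $c>0$ such that
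\begin{equation}\label{growth}
u_m\ge c^m\,(m!)^{\lam\tau/\pi},\qquad m\ge1 .
\end{equation}
The proof is in Appendix \ref{app:growth}.

If the Euclidean two-point functions are finite at separated points, every $\tau<\pi$ is allowed, for both $W$ and $V$. The coefficients in \eqref{reg} then grow at least as $(m!)^{2\lam\tau/\pi-1}$, up to exponential factors. Hence \emph{the series for the OTOC has zero radius of convergence in every unitary theory with $1/2<\lam<1$}.

If $u_m$ grows no faster than $C^mm!$, then \eqref{growth} gives $\lam\tau\le\pi$. This is the relation between chaos and spectral tails conjectured in \cite{Parker} and derived for SYK-like models in \cite{GKZ}.

\section{Comparisons with OTOCs in various theories}\label{sec:comp}

The known examples belong to the family
\begin{equation}\label{family}
v_m(t)=z_m\Big[2\cosh\frac{\nu(t+i\pi)}2\Big]^{-2\Delta-m\lam/\nu},\qquad\Delta>0,\quad0<\nu\le1 .
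\end{equation}
Put $b_m=z_m/\Gamma(2\Delta+m\lam/\nu)$. The identity
\begin{equation}
\int dx\,|\Gamma(a+ix)|^2e^{-ixt}=\frac{2\pi\,\Gamma(2a)}{(2\cosh\frac t2)^{2a}}
\end{equation}
gives
\begin{equation}
N_m(\om)=\frac{b_m}{2\pi\nu}\,\Gamma\Big(\Delta+\frac{m\lam}{2\nu}+\frac{i\om}\nu\Big)\Gamma\Big(\Delta+\frac{m\lam}{2\nu}-\frac{i\om}\nu\Big).
\end{equation}
For real $\om$ it follows that
\begin{equation}
M^{(r)}_{jk}=\frac{b_{j+k+r}}{2\pi\nu}\,\bar\gamma_j\gamma_k,\qquad\gamma_k=\Gamma\Big(\Delta+\frac{(2k+r)\lam}{2\nu}+\frac{i\om}\nu\Big)\ne0 .
\end{equation}
So \eqref{hankel} holds exactly when both Hankel matrices $(b_{j+k+r})$ are non-negative. By Stieltjes' theorem, this means
\begin{equation}\label{zm}
z_m=\Gamma(2\Delta+m\lam/\nu)\int_0^\infty b^m\,d\varrho(b)
\end{equation}
for a positive measure $\varrho$.

A point mass $\varrho$ saturates \eqref{bound}. It also shows that the exponent in \eqref{growth} is optimal. In that case every $\tau<\pi/\nu$ is allowed, and $u_m$ grows as $(m!)^{\lam/\nu}$ up to exponential factors.

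\subsection{The large $q$ SYK model}

The case $\nu=\lam$ is the example worked out in Section 6.2 of \cite{GL}, where the coefficients $z_m$ were left to the microscopic theory. Equation \eqref{zm} lists all their unitary values. The large $q$ SYK model \cite{GKZ,GL} corresponds to a point mass. By \eqref{rigid}, its vertices are the only ones with the given $N_0$ and $N_1$ that saturate \eqref{bound}.

For this family \eqref{bound} reads
\begin{equation}
\frac{z_2z_0}{z_1^2}\ge1+\frac1{2\Delta},
\end{equation}
whereas a positive weight in \eqref{reg} only requires the ratio to be at least $1$. For example, take $z_m=\Gamma(2\Delta'+m)$ with $\Delta'>\Delta$. These vertices have an inverse Mellin transform and give \eqref{eik} with a positive weight at $t_{12}=-i\pi$. They nevertheless lead to states of negative norm.

\subsection{Conformal Regge theory}

For $\nu=1$, the ratio $v_1/v_0$ is proportional to $[\cosh\frac{t+i\pi}2]^{-\lam}$. This is the leading vertex extracted from conformal Regge theory in \cite{GL}, with the spatial dependence dropped. The choice $z_m=b^m\,\Gamma(2\Delta+m\lam)$ is its unique unitary completion that saturates \eqref{bound}.

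With this choice for both operators, the coefficients in \eqref{reg} grow as $(m!)^{2\lam-1}$ up to exponential factors. The radius of convergence is nonzero for $\lam\le1/2$, so the threshold found in Section \ref{sec:pred} is sharp.

\section{Conclusion and discussion}\label{sec:concl}

We have shown that the Hankel inequalities \eqref{hankel} are the complete content of unitarity for the effective theory of non-maximal chaos in the scrambling limit. They imply the exponentiation of the OTOC and extend it to a positive KMS state on all correlators. We close with the limits of these results.

\paragraph{Microscopic input.} We took the rules of Section \ref{sec:structure}, with one scramblon and no self-interactions, as the definition of the theory. We have not derived them from a Hamiltonian. Loop corrections, which matter for the broadening of fronts in extended systems \cite{SVY,GS}, are not included.

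\paragraph{Uniqueness.} An asymptotic series does not fix terms that vanish faster than any power of $g$, and we do not claim that \eqref{exact} is the only possible resummation. The two measures in \eqref{reg} are fixed by their moments under Carleman's condition $\sum_mu_m^{-1/2m}=\infty$, and its analogue for $\tilde u_m$. This holds in the large $q$ SYK model. The inequalities of Section \ref{sec:pred} concern the coefficients, so they do not depend on the resummation.

\paragraph{Maximal chaos.} At $\lam=1$ the weights \eqref{q} become the elastic phases on which \cite{PT} is built, and \eqref{hankel} is still sufficient. Our proof of necessity uses $\cos(\pi\lam/2)>0$ for the inequalities with $r=1$, so it does not cover this endpoint.

\appendix

\section{Fermionic operators}\label{app:ferm}

For fermions, each crossing of two fermionic chords carries an extra factor $-1$. This preserves \eqref{qprop} and is unchanged by cyclic moves, so Section \ref{sec:suf} applies as written.

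In Section \ref{sec:nec} we use graded commutators. Their signs cancel the Wick signs that arise when a $V$ is moved from left to right, except when it passes the other end of its own chord. Thus \eqref{nested} holds with the usual Wick sign for each pairing. If $V$ is fermionic, the bracket in \eqref{kbb} and in its conjugate becomes $\tU_1(b_i,b_j)-\tU_1(b_j,b_i)$.

In that case choose $a',b'$ with $\kappa(a',b')\ne0$, and form their rescaled translates $a'_p,b'_p$ as before. Replace $C_{a_p}^2/2\zeta$ in $L$ by $C_{a'_p}C_{b'_p}/\kappa(a',b')$. The pairings that survive the limits have Wick sign $+1$, and the argument is otherwise unchanged.

Such $a',b'$ exist. Otherwise $\tU_1$ would be symmetric, and by (c) the entire function $w(z)=e^{\lam z/2}\tU_1(a',\sigma_zb')$ would have period $2\pi i$ for all $a',b'$. It is bounded for $0\le{\rm Im}\,z\le2\pi$, by (b) and the Cauchy--Schwarz inequality for $\tU_1$. So it is constant, and by (d) it vanishes. This contradicts $\tU_1\ne0$.

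\section{Growth of the vertices}\label{app:growth}

We prove \eqref{growth}, using the vector $\psi$ of Section \ref{sec:otoc}. Below, $C$ denotes constants that are independent of $m$ and $\xi$.

Narrow Gaussians in \eqref{phi} show that $N_1\ge0$ almost everywhere. Since $N_1\ne0$, we have $u_1>0$ and $Y\psi\ne0$. Choose $\Omega$ so that
\begin{equation}
\chi=1_{[-\Omega,\Omega]}(K)\,Y\psi\ne0 .
\end{equation}
By \eqref{cov}, $\ker Y$ is invariant under $U_t$, so $\chi$ is orthogonal to it. Define
\begin{equation}
\Phi(w)=\vev{\chi,Y^w\psi},\qquad0\le{\rm Re}\,w\le\ell\equiv m/2,
\end{equation}
with $Y^w=0$ on $\ker Y$ and $m>2$. This function is bounded and continuous on the strip and analytic inside it. Also $\Phi(1)=\|\chi\|^2>0$.

On the right edge, $|\Phi(\ell+i\xi)|\le\|\chi\|\,u_m^{1/2}$. On the left edge, \eqref{cov} gives $Y^{i\xi}KY^{-i\xi}=K+s\lam\xi$ on $(\ker Y)^\perp$. So $Y^{-i\xi}\chi$ has spectral support in $|K|\ge\lam|\xi|-\Omega$. The spectral measure of $\psi$ is $N_0\,d\om$, and therefore
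\begin{equation}
|\Phi(i\xi)|=|\vev{Y^{-i\xi}\chi,\psi}|\le Ce^{-\lam\tau|\xi|/2}.
\end{equation}

The function $\log|\Phi|$ is subharmonic and bounded above, so it is at most the Poisson integral of these boundary bounds. Seen from $w=1$, the right edge has harmonic measure $1/\ell$, and the left edge has density
\begin{equation}
P(\xi)=\frac{\sin(\pi/\ell)}{2\ell\,[\cosh(\pi\xi/\ell)-\cos(\pi/\ell)]} .
\end{equation}
Taylor expansion gives, for $|\xi|\le\ell$,
\begin{equation}
P(\xi)\ge\frac1{\pi(1+\xi^2)}-\frac C{\ell^2},\qquad\text{so that}\qquad\int d\xi\,|\xi|\,P(\xi)\ge\frac2\pi\log\ell-C .
\end{equation}
Hence
\begin{equation}
\log\Phi(1)\le C-\frac{\lam\tau}\pi\log\ell+\frac1m\log u_m .
\end{equation}
This is $\log u_m\ge(\lam\tau/\pi)\,m\log m-Cm$, which gives \eqref{growth} for $m>2$. The cases $m=1,2$ follow by decreasing $c$, since $u_1,u_2>0$.

\end{document}
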